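# Exact decoherence of a single spin probe at strong disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the decoherence of a spin attached to the end of a random-field XXZ chain in the limit of strong disorder $h$. The results are proved from the microscopic Hamiltonian, without assuming many-body localization. They hold uniformly in the chain length and up to times longer than any power of $h$. The disorder-averaged coherence follows explicit scaling functions, which explain the numerically observed collapse in $t/h^2$ but do not depend on the interaction. The mean square coherence does depend on it. At infinite temperature it forms a staircase in $\ln t/\ln h$ whose heights, for any nonzero interaction, are given by the Padovan numbers. The resulting decay is $t^{-b}$ with $b\ln h=\ln(2/\mu)\approx0.412$, where $\mu^3=\mu+1$. The Anderson insulator has $b\ln h=\frac12\ln2\approx0.347$. An echo with one global pulse on the chain displays the same staircase in the disorder-averaged signal.

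## I. Introduction

A spin that loses its phase records the frequencies of its surroundings. This makes decoherence a natural diagnostic for environments that fail to thermalize.

Many-body localized (MBL) chains are a prominent example. They are described by local integrals of motion, or l-bits, whose weak mutual couplings cause slow dephasing [1]. A non-interacting Anderson insulator also has l-bits, but no couplings between them. A useful probe has to tell the two apart.

Van Nieuwenburg, Huber and Chitra [2] proposed to use the disorder-averaged coherence of one external spin. For short Heisenberg chains they found a collapse in $t/h^2$ and a logarithmic decay, which they read as signatures of MBL. Serbyn and Abanin [3] then argued that this average is the characteristic function of a frequency distribution and is insensitive to interactions. They fitted it with a three-parameter log-normal form. For the fluctuations of the coherence they predicted a power law in both insulators, with an exponent set by a phenomenological length. Their numerics showed a faster decay with interactions.

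In this paper we calculate both quantities at strong disorder, with no free parameters and with controlled errors. We obtain the scaling function behind the collapse of Ref. [2], and the decay exponent left undetermined in Ref. [3]. Interactions change this exponent at leading order, by an amount that is independent of their strength.

Other single-spin diagnostics include quantum revivals [4] and the double electron-electron resonance (DEER) protocol [5]. The counting of dephased spins in Refs. [3,5] is the phenomenological ancestor of our staircase. Rigorous work has mostly bounded the spreading of information from above. This has been done under an assumption on level statistics [6], in rare regions [7], for long finite times [8], and at low energy [9]. A decay law also requires lower bounds on the dephasing frequencies, and these are the main ingredient supplied here.

## II. Model

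The environment is a chain of $L\ge2$ spins $1/2$,

$$
H=\sum_{i=1}^{L-1}\left(S_i^xS_{i+1}^x+S_i^yS_{i+1}^y+\Delta S_i^zS_{i+1}^z\right)+h\sum_{i=1}^Lx_iS_i^z, \tag{1}
$$

with $x_i$ independent and uniform on $[-1,1]$. The Heisenberg chain of Ref. [2] has $\Delta=1$, and the Anderson insulator has $\Delta=0$. The probe couples through $gS_1^zZ$, where $Z$ is its Pauli matrix. Depending on the state of the probe, the chain evolves with $H_\pm=H\pm gS_1^z$.

We fix $g>0$ and $\Delta$, and take $h$ large. We set

$$
N=\lfloor(\ln h)^{1/4}\rfloor,\qquad \ell=\min(L,2N+3),
$$

and consider times $t\le h^N$. All error terms are uniform in $L$, $t$, the initial state and the spin configurations involved. We often use that $e^{O(N^3)}=h^{o(1)}$, and that any fixed negative power of $h$ is much smaller than $e^{-N}$.

## III. Dynamics

The probe starts in an equal superposition. The chain starts in any state $\rho_s$ that does not depend on the fields. The coherence is

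$$
M(t)={\rm Tr}[\rho_sW(t)],\qquad W(t)=e^{iH_-t}e^{-iH_+t},
$$

and the purity of the probe is $(1+|M|^2)/2$. An overbar denotes the disorder average.

Let $\sigma\in\{\pm1\}^\ell$ be a configuration of the first $\ell$ spins, and let $p_\sigma$ be its probability in $\rho_s$. Restrict $H_\pm$ to these sites. Let $E_\sigma^\pm$ be the eigenvalue whose position in the ordered spectrum is that of $\sum_ix_i\sigma_i$ among the Zeeman energies. We write

$$
\varphi_\sigma=E_\sigma^+-E_\sigma^-=g\sigma_1+\omega_\sigma,\qquad \varphi=\sum_\sigma\varphi_\sigma|\sigma\rangle\langle\sigma| .
$$

The calculation has three steps, which are proved in Appendices A–C. The first justifies a diagonal approximation of the kind used in Ref. [3].

**Lemma 1.** *Outside a set of fields of probability at most $e^{-N}$,*

$$
\|W(t)-e^{-i\varphi t}\|\le h^{-1+o(1)}\qquad\text{for all }|t|\le h^N .
$$

The second step finds how accurately the probe must resolve frequencies to distinguish two configurations. Let $k(\sigma)$ be the number of aligned spins with which $\sigma$ begins, and set $k=\infty$ if all $\ell$ spins are aligned. Define

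$$
Y_k(x)=\prod_{i=1}^k\frac1{4(x_{k+1}-x_i)^2}.
$$

**Lemma 2.** *Let $\sigma\ne\sigma'$, not both fully aligned. The expansion of $\omega_\sigma-\omega_{\sigma'}$ in $1/h$ begins with $2gQ_{\sigma\sigma'}(x)h^{-\nu}$. Here $Q_{\sigma\sigma'}$ is a nonzero rational function, homogeneous of degree $-\nu$, and $\nu$ is as follows.*

*(a) If the configurations first differ at site $j\ge2$, then*

$$
\nu=2(j-1)-r. \tag{2}
$$

*For $\Delta\ne0$, $r$ is the largest number of disjoint antiparallel neighbouring pairs in $\sigma_1\dots\sigma_{j-1}$. For $\Delta=0$, $r=0$. In particular, if $\sigma'$ is fully aligned, then $\nu=2k(\sigma)$ and $Q_{\sigma\sigma'}=-\sigma_1Y_{k(\sigma)}$.*

*(b) If $\sigma_1\neq\sigma_1'$, then $\nu=2\min\{k(\sigma),k(\sigma')\}$.*

For the excluded pairs we set $\nu=\infty$ and $Q=0$.

Equation (2) has a simple reading. Crossing a bond by a virtual hop and its return costs $h^{-2}$. Crossing it by the Ising term costs only $h^{-1}$, but requires a fluctuating antiparallel pair on the near side. For example, a chain that begins with $\uparrow\downarrow$ has

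$$
\langle S_1^z\rangle\simeq\tfrac12-\tfrac14\left[h(x_1-x_2)-\Delta\sigma_3/2\right]^{-2}.
$$

The probe therefore senses $\sigma_3$ at order $h^{-3}$ rather than $h^{-4}$.

The third step is the disorder average. Define $\Psi_{\sigma\sigma'}(\tau)=\overline{\exp(-2i\tau Q_{\sigma\sigma'})}$.

**Lemma 3.** *For all $t\ge0$,*

$$
\overline{e^{-i(\omega_\sigma-\omega_{\sigma'})t}}=\Psi_{\sigma\sigma'}(gt/h^\nu)+O(e^{-N}).
$$

*Moreover, fix $\eta>0$ and let $\nu<\infty$. Up to $O(e^{-N})$, $\Psi_{\sigma\sigma'}(\tau)$ equals $1$ for $0\le\tau\le h^{-\eta}$ and $0$ for $\tau\ge h^\eta$.*

## IV. Results

### A. Averaged coherence

Let $\Phi_k(\tau)=\overline{e^{2i\tau Y_k}}$ and $\Phi_\infty=1$.

**Theorem 1.** *For every $\Delta$, every $L$ and $0\le t\le h^N$,*

$$
\overline{M(t)}=\sum_\sigma p_\sigma\,e^{-ig\sigma_1t}\,\Phi_{k(\sigma)}\!\left(\frac{\sigma_1gt}{h^{2k(\sigma)}}\right)+O(e^{-N}). \tag{3}
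$$

*Proof.* Lemma 1 replaces $M$ by $\sum_\sigma p_\sigma e^{-i\varphi_\sigma t}$. Apply Lemma 3 with $\sigma'$ fully aligned along $\sigma_1$. This is an exact eigenstate, with $\omega_{\sigma'}=0$. ∎

The leading term in Eq. (3) does not contain $\Delta$. For the Néel state $\uparrow\downarrow\uparrow\cdots$ it is $e^{-igt}\Phi_1(gt/h^2)$. Since $|x_1-x_2|$ has density $1-u/2$ on $[0,2]$,

$$
\Phi_1(\tau)=\int_0^2\left(1-\frac u2\right)e^{i\tau/(2u^2)}\,du. \tag{4}
$$

This accounts for both collapses reported in Ref. [2], in $t/h^2$ and in $gt$.

For small $\tau$ we use $\int_0^\infty(1-e^{i\tau/2u^2})\,du=e^{-i\pi/4}\sqrt{\pi\tau/2}$, which gives

$$
|\Phi_1(\tau)|^2=1-\sqrt{\pi\tau}+O(\tau|\ln\tau|).
$$

For large $\tau$ we substitute $w=1/(2u^2)$. The density of $w$ vanishes at its endpoint $w=1/8$, with slope $32$. Integration by parts gives

$$
\Phi_1(\tau)=-32\,e^{i\tau/8}\tau^{-2}+O(\tau^{-3}).
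$$

At strong disorder the Néel signal is thus a two-site effect, with a square-root onset and an algebraic tail. A logarithm can approximate only a finite part of the crossover between them.

At infinite temperature, $k$ exceeds an integer $m<\ell$ with probability $2^{-m}$. For $t=h^\alpha$, with $\alpha$ bounded away from the even integers and $L>\alpha$, Eq. (3) becomes

$$
\overline{M(t)}=2^{-\lfloor\alpha/2\rfloor}\cos gt+O(e^{-N}).
$$

The surviving signal comes from long aligned clusters, whose role in freezing local magnetizations was identified in Ref. [10].

### B. Mean square coherence

**Theorem 2.** *For every $L$ and $0\le t\le h^N$,*

$$
\overline{|M(t)|^2}=\sum_{\sigma,\sigma'}p_\sigma p_{\sigma'}\,e^{-ig(\sigma_1-\sigma_1')t}\,\Psi_{\sigma\sigma'}(gt/h^\nu)+O(e^{-N}). \tag{5}
$$

*Suppose that $p_\sigma=2^{-\ell}$, as at infinite temperature or in the product state polarized along $x$. Fix $\eta>0$. Let $t=h^\alpha$ with $n+\eta\le\alpha\le n+1-\eta$, for an integer $0\le n<\min(N,L)$. Then*

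$$
\overline{|M(t)|^2}=\frac{c_n}{2^{n+1}}+\frac{\cos2gt}{2\cdot4^{\lfloor n/2\rfloor}}+O(e^{-N}), \tag{6}
$$

*where $c_0=1$, $c_1=c_2=2$ and, for $n\ge3$,*

$$
c_n=\begin{cases}c_{n-2}+c_{n-3},&\Delta\ne0,\\[2pt] 2c_{n-2},&\Delta=0.\end{cases}
$$

For $\Delta\neq0$ the $c_n$ are the Padovan numbers $1,2,2,3,4,5,7,9,12,\dots$. The plateau heights $T_n=c_n/2^{n+1}$ are:

| $n$ | 0, 1 | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|---|
| $\Delta\ne0$ | 1/2 | 1/4 | 3/16 | 1/8 | 5/64 | 7/128 | 9/256 |
| $\Delta=0$ | 1/2 | 1/4 | 1/4 | 1/8 | 1/8 | 1/16 | 1/16 |

Steps at odd powers of $h$ occur only with interactions. The first is a drop from $1/4$ to $3/16$ at $t\sim h^3$.

*Proof.* Equation (5) follows from Lemmas 1 and 3. On a plateau, Lemma 3 replaces $\Psi_{\sigma\sigma'}$ by $1$ if $\nu>n$ and by $0$ otherwise. Whether $\nu>n$ is decided by the first $n+1$ sites. We may therefore treat $\sigma$ and $\sigma'$ as independent infinite sequences of fair coin tosses.

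Pairs with $\sigma_1\ne\sigma_1'$ have total weight $1/2$. They survive if both $k(\sigma)$ and $k(\sigma')$ exceed $\lfloor n/2\rfloor$, which gives the oscillating term.

It remains to compute $T_n=P(\sigma_1=\sigma_1',\ \nu>n)$. For this count only, assign $\nu=0$ to pairs with $j=1$, so that $T_n=P(\nu>n)$. For $\Delta=0$ we get $T_n=P(j-1>n/2)=2^{-\lfloor n/2\rfloor-1}$, as claimed.

For $\Delta\ne0$, read the common prefix from the left, and close a block as soon as it contains an antiparallel pair. The number of closed blocks is $r$, because the first pair of any disjoint family can be replaced by the leftmost pair.

- A closed block of length $m\ge2$ has two possible configurations. Each is shared by $\sigma$ and $\sigma'$ with probability $4^{-m}$. The block adds $2m-1$ to $\nu$.
- The closed blocks are followed by an aligned run of length $m\ge0$, which adds $2m$ to $\nu$. It has two configurations if $m\ge1$.
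- The run is followed by a disagreement, which has probability $1/2$.

In the generating function $G(y)=\langle(2y)^\nu\rangle$, a closed block therefore has weight $y^3/(1-y^2)$. The final run and disagreement have weight $\frac12(1+y^2)/(1-y^2)$. Summing over the number of blocks gives

$$
G(y)=\frac{1+y^2}{2(1-y^2-y^3)},\qquad
\sum_{n\ge0}T_n(2y)^n=\frac{1-G(y)}{1-2y}=\frac{(1+y)^2}{2(1-y^2-y^3)} .
$$

The last expression is equivalent to the stated recursion. ∎

Let $\mu=1.3247\ldots$ be the real root of $\mu^3=\mu+1$. Since $c_n$ is asymptotically proportional to $\mu^n$, the staircase has a power-law envelope.

**Corollary.** *Let $\Delta\ne0$, $p_\sigma=2^{-\ell}$ and $L>N$. There are constants $C$ and $\alpha_0$ such that, for large $h$ and all $h^{\alpha_0}\le t\le h^N$,*

$$
C^{-1}t^{-b}\le\overline{|M(t)|^2}\le Ct^{-b},\qquad b=\frac{\ln(2/\mu)}{\ln h}. \tag{7}
$$

*Proof.* Let $n$ be the integer nearest to $\ln t/\ln h$. Lemma 3 fixes all terms in Eq. (5) except those with $\nu=n$, for which $|\Psi|\le1$. Pairs with $\sigma_1\ne\sigma_1'$ contribute $O(2^{-n})$. Up to this term and $O(e^{-N})$, the result lies between $2T_n-T_{n-1}$ and $T_{n-1}$. Now $T_{n-1}/T_n\to2/\mu<2$, and both errors are small compared with $(\mu/2)^n$. ∎

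For $\Delta=0$ the plateaus instead decay with $b=\ln2/(2\ln h)$. This is what the counting of Ref. [3] gives with the single-particle length $1/(2\ln h)$.

The entropy $S$ of the probe obeys $|M|^2/2\le\ln2-S\le|M|^2\ln2$. Equation (7), with a different constant, therefore also holds for $\ln2-\overline S$.

### C. Echo with a global pulse

Measuring $|M|^2$ directly requires repeated runs on each sample. This can be avoided by borrowing the $\pi/2$ pulse of DEER [5], here applied to the whole chain rather than to a selected distant region.

Start at infinite temperature and evolve for a time $t$. Instantaneously flip the probe and apply $R=\prod_ie^{-i\pi S_i^y/2}$ to the chain. Then evolve for another time $t$. The final coherence is

$$
M_{\rm e}(t)=2^{-L}\,{\rm Tr}\left[R^\dagger W(t)^\dagger R\,W(-t)^\dagger\right].
$$

We apply Lemma 1 at $\pm t$. On the first $\ell$ sites $|\langle\sigma'|R|\sigma\rangle|^2=2^{-\ell}$, so outside the exceptional set

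$$
M_{\rm e}(t)=4^{-\ell}\sum_{\sigma,\sigma'}e^{-i(\varphi_\sigma-\varphi_{\sigma'})t}+O(h^{-1+o(1)}).
$$

Hence $\overline{M_{\rm e}}=\overline{|M|^2}+O(e^{-N})$. The plain average of the echo obeys Eqs. (6) and (7), even if the disorder changes from shot to shot.

## V. Discussion

At strong disorder, the averaged free decay of the probe measures single-particle localization. The mean square coherence and the echo measure interactions as well. Every fixed $\Delta\ne0$ gives the same plateaus, and an exponent about 19% larger than at $\Delta=0$. The mechanism in Eq. (2) is consistent with the numerical observation that weak interactions sharply lengthen longitudinal correlations [11]. For related low-order perturbation theory see Ref. [12].

The limit taken here is $h\to\infty$ with $t\le h^N$. The plateaus need not be resolved at $h\approx5$, and we do not treat the ground state, which depends on the fields. Nor do the results establish an MBL phase at fixed $h$. Indeed, the proofs are unchanged if the chain beyond site $2N+3$ is replaced by any finite system, thermalizing or not, coupled to that site with bounded strength. The probe certifies localization and interactions within a distance of order $\ln t/\ln h$. Whether a law like Eq. (7) persists as $t\to\infty$ at fixed $h$ remains open.

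## Appendix A: Proof of Lemma 1

Removing resonances and rotating locally is standard [6–8]. On $O(N)$ sites it can be done directly.

Call $x$ nonresonant if $|n\cdot x|\ge\delta:=3^{-\ell}e^{-N}$ for all nonzero $n\in\{0,\pm1\}^\ell$. Each $n\cdot x$ has density at most $1/2$, so this fails with probability at most $e^{-N}$. For nonresonant $x$, the Zeeman levels $\frac12\sum_ix_i\sigma_i$ are separated by at least $\delta$.

Let $V_b$ be the exchange term of Eq. (1) on the bond $(b,b+1)$, and put

$$
K_\pm(\lambda)=\sum_{i\le\ell}x_iS_i^z\pm\lambda_0gS_1^z+\sum_{b=1}^{\ell-1}\lambda_bV_b .
$$

The restricted Hamiltonians are $H_\pm^{(\ell)}=hK_\pm$ at the physical point, where all $\lambda_b=1/h$.

Take complex $|\lambda_b|\le z_0:=c\delta/(\ell2^\ell)$, with $c$ a small constant, so that $z_0=e^{-O(N)}$. The Neumann series for the resolvent converges on a circle of radius $\delta/2$ around each Zeeman level. Each circle thus encloses one simple analytic eigenvalue. Its projector $P_\sigma^\pm$ is within $O(c2^{-\ell})$ of $|\sigma\rangle\langle\sigma|$. The operators

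$$
U_\pm=\sum_\sigma\frac{P_\sigma^\pm|\sigma\rangle\langle\sigma|}{\langle\sigma|P_\sigma^\pm|\sigma\rangle^{1/2}}
$$

are analytic, are unitary for real $\lambda$, and satisfy $\|U_\pm-1\|\le1/2$. They diagonalize $K_\pm=U_\pm D_\pm U_\pm^{-1}$. At the physical point, the Schwarz lemma gives $\|U_\pm-1\|\le1/(hz_0)=h^{-1+o(1)}$.

Define

$$
T=U_+U_-^{-1},\qquad F=hU_-(D_+-D_-)U_-^{-1}.
$$

On the polydisc their norms are $O(1)$ and $O(h)$, respectively.

If $\lambda_b=0$ for some $b\ge1$, the chain splits at that bond. Then $U_\pm$ factorize with the same right factor, so $T$ and $F$ act only on the left. The Taylor series of $[T,S_\ell^a]$ and $[F,S_\ell^a]$ are therefore divisible by $\lambda_1\cdots\lambda_{\ell-1}$. By the Schwarz lemma, at the physical point both have norm at most

$$
O(h)\,(hz_0)^{1-\ell}=h^{2-\ell+o(1)}.
$$

At that point $T^\dagger H_+^{(\ell)}T=H_-^{(\ell)}+F$ and $[F,H_-^{(\ell)}]=0$. In the full chain, the only other term that can fail to commute with $T$ and $F$ is the bond $(\ell,\ell+1)$. If it is present, then $\ell=2N+3$, and

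$$
\|T^\dagger H_+T-H_--F\|\le\kappa,\qquad\|[F,H_-]\|\le\kappa,\qquad\kappa=h^{-2N-1+o(1)}.
$$

If it is absent, we may take $\kappa=0$. Duhamel's formula now gives

$$
\left\|e^{-iH_+t}-Te^{-iH_-t}e^{-iFt}T^\dagger\right\|\le\kappa|t|+\kappa t^2/2 .
$$

For $|t|\le h^N$ this is at most $h^{-1+o(1)}$. Finally, $e^{-iFt}=U_-e^{-i\varphi t}U_-^\dagger$. Replacing $T$ and $U_-$ by $1$ costs a further $h^{-1+o(1)}$, uniformly in $t$. ∎

## Appendix B: Proof of Lemma 2

Give each bond its own couplings:

$$
K=\sum_ix_iS_i^z+\sum_b\left[u_b(S_b^+S_{b+1}^-+{\rm h.c.})+v_bS_b^zS_{b+1}^z\right].
$$

Let $E_\sigma$ be the eigenvalue that continues $|\sigma\rangle$, and let $m_\sigma=\partial E_\sigma/\partial x_1$. At $u_b=1/(2h)$ and $v_b=\Delta/h$,

$$
\omega_\sigma=\int_{-g}^{g}\left[m_\sigma(x_1+y/h,x_2,\dots)-\frac{\sigma_1}2\right]dy .
$$

The shift $y/h$ only affects higher orders. It therefore suffices to find the leading term of $m_\sigma-m_{\sigma'}$ in case (a). Case (b) will follow from it.

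**Allowed monomials.** Expand $m_\sigma$ in the $u_b$ and $v_b$. The expansion has three properties.

(i) It is even in each $u_b$. Indeed, conjugation by $\exp(i\pi\sum_{i\le b}S_i^z)$ reverses only $u_b$.

(ii) If $u_b=v_b=0$, then $m_\sigma$ is independent of everything to the right of bond $b$. A monomial with nonzero coefficient therefore involves exactly the bonds $1,\dots,q-1$ for some $q$, which we call its reach. Its coefficient is that of the chain truncated at site $q$.

(iii) Call a bond $b<q$ a link if $u_b$ is absent from the monomial, so that $v_b$ is present. The links cut $[1,q]$ into blocks. Every block except the last must contain an antiparallel pair of $\sigma$.

To see (iii), set $u_b=0$ on all links. The magnetization of each block is then conserved, so an aligned block is frozen and acts on its neighbours only as a fixed field. Hence $m_\sigma$ does not depend on the coupling $v_b$ at the right end of that block, and the coefficient vanishes.

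**Lowest degree.** A monomial of reach $q$ with $r'$ links has degree at least $2(q-1)-r'$. Terms with $q<j$ cancel in $m_\sigma-m_{\sigma'}$ by (ii).

For $q\ge j$, property (iii) gives $r'\le r+(q-j)$ for both $\sigma$ and $\sigma'$. This is because adding a site increases the largest number of disjoint antiparallel pairs by at most one. The degree is thus at least $\nu+(q-j)$, with $\nu$ as in Eq. (2). For $\Delta=0$ there are no links and the same bound holds.

Degree $\nu$ therefore requires $q=j$ and exactly $r$ links. The monomial has one factor $v_b$ on each link and one factor $u_b^2$ on each other bond. Such monomials correspond to partitions of $[1,j]$ into consecutive intervals $B_1,\dots,B_{r+1}$, of which the first $r$ are not aligned. Call these partitions optimal. At least one exists, obtained by cutting after each pair of a largest disjoint family.

**Coefficients.** Fix an optimal partition. Set $u=0$ on the links and $v=0$ inside the blocks. Let $E_B$ be the energy of the isolated block $B=[a,e]$.

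By first-order perturbation theory, the derivative of the energy with respect to a link coupling, at zero, is the product of the magnetizations on its two sides. Each magnetization is a field derivative of the energy on that side. Removing the links one at a time from the right gives

$$
\Big(\prod_{\rm links}\partial_{v_b}\Big)m_\sigma\Big|_{v=0}=\chi_{B_1}\cdots\chi_{B_r}\,m_{B_{r+1}},\qquad
\chi_B=\frac{\partial^2E_B}{\partial x_a\partial x_e},\quad m_B=\frac{\partial E_B}{\partial x_a}.
$$

By the Jordan–Wigner transformation, each block consists of free fermions. Let $\psi_k$ be the real orbital that continues site $k$, and let $\epsilon_k$ be its energy. Then

$$
m_B=\sum_{k\uparrow}\psi_k(a)^2-\frac12,\qquad
\chi_B=2\sum_{k\uparrow,\,l\downarrow}\frac{\psi_k(a)\psi_k(e)\psi_l(a)\psi_l(e)}{\epsilon_k-\epsilon_l}.
$$

The residues of the corner element of the tridiagonal resolvent give

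$$
\psi_k(a)\psi_k(e)=\frac{\prod_{b=a}^{e-1}u_b}{\prod_{i\in B\setminus k}(\epsilon_k-\epsilon_i)} .
$$

Write $\Pi_k=\prod_{i\in B\setminus k}(x_k-x_i)$, where $B$ is the block containing $k$. The coefficient of $\prod_bu_b^2$ in $\chi_B$ is then

$$
X_B=2\sum_{k\uparrow,\,l\downarrow}\frac1{(x_k-x_l)\Pi_k\Pi_l}.
$$

In the last block, $\sigma$ and $\sigma'$ differ only at $e=j$. Their values of $m_B$ differ by $\sigma_j\psi_j(a)^2$. Since $\psi_j(j)^2=1+O(u^2)$, the corresponding coefficient is $\sigma_j\Pi_j^{-2}$. Altogether,

$$
Q_{\sigma\sigma'}=\frac{\sigma_j\Delta^r}{4^{j-1-r}}\sum_{\rm optimal}X_{B_1}\cdots X_{B_r}\,\Pi_j^{-2}. \tag{B1}
$$

This is homogeneous of degree $-\nu$. For $r=0$ it equals $\sigma_jY_{j-1}$.

**No cancellation.** If $B$ is not aligned, choose $k\uparrow$ and $l\downarrow$ in $B$. The corresponding term of $X_B$ has a triple pole at $x_k=x_l$, where all other terms have at most a simple pole. Hence $X_B\not\equiv0$.

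Now fix one optimal partition and generic fields. Add $i\Lambda$ to every field in its block $B_i$, and let $\Lambda\to\infty$. The term of this partition in Eq. (B1) is unchanged and nonzero.

Any other optimal partition has the same number of blocks, so it cannot refine the chosen one. One of its blocks therefore meets two of the chosen blocks. In that block every $\Pi_k$ diverges, so its factor tends to zero, while all other factors stay bounded. Only the chosen term survives, and $Q_{\sigma\sigma'}\not\equiv0$.

**Case (b).** Compare each configuration with the fully aligned one that has the same first spin. By case (a), $\omega_\sigma$ begins with $-2g\sigma_1Y_kh^{-2k}$ and $\omega_{\sigma'}$ with $+2g\sigma_1Y_{k'}h^{-2k'}$, where $k=k(\sigma)$ and $k'=k(\sigma')$. The two terms add in the difference, so

$$
Q_{\sigma\sigma'}=-\sigma_1(1+\delta_{kk'})\,Y_{\min(k,k')}.\qquad∎
$$

## Appendix C: Proof of Lemma 3

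If $\nu=\infty$, the two frequencies coincide for nonresonant fields and there is nothing to prove. Otherwise $2\le\nu\le2\ell$.

**$Q$ is rarely small.** Let $P$ be a nonzero polynomial with integer coefficients and degree at most $d$. For $0<a\le1$,

$$
{\rm Prob}(|P(x)|<a^d)\le da .
$$

To see this, factorize $P$ in $x_1$, in which it has some degree $d_1$. With probability at least $1-d_1a$, the variable $x_1$ is at distance at least $a$ from all roots. Then $|P|$ is at least $a^{d_1}$ times the modulus of the leading coefficient. Repeat the argument for that coefficient with $x_2$, and so on. The degrees used sum to at most $d$, and the last coefficient is a nonzero integer.

By Appendix B, $Q\prod_{i<k\le\ell}(x_i-x_k)^3$ is such a polynomial, with $d=2\ell^2$, times a constant of modulus $e^{O(N)}$. Taking $a=e^{-N}/d$ shows that $|Q(x)|\ge e^{-O(N^3)}$ outside a set of probability $e^{-N}$.

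**Radial variable.** Write $x=s\theta$ with $s=\max_{i\le\ell}|x_i|$. Then $s$ is independent of $\theta$ and has density $\ell s^{\ell-1}$ on $[0,1]$. Also $|n\cdot\theta|\ge|n\cdot x|$ and $|Q(\theta)|=s^\nu|Q(x)|$. At a cost $O(e^{-N})$ we may therefore restrict to $s\ge e^{-N}$ and to nonresonant directions $\theta$ with $|Q(\theta)|\ge e^{-O(N^3)}$.

Fix such a $\theta$. Apply Appendix A with fields $\theta$ and all couplings equal to $z=1/(hs)$. The difference $\Omega=\omega_\sigma-\omega_{\sigma'}$ is an analytic function of $z$ for $|z|\le z_0$, bounded there by $O(1/z_0)$. By Lemma 2 it begins with $2gQ(\theta)z^\nu$.

Cauchy's estimate bounds its $n$th Taylor coefficient by $O(z_0^{-n-1})$. In particular $|Q(\theta)|\le h^{o(1)}$. Moreover, the remainder after the leading term is at most $z^{\nu+1}h^{o(1)}$, and so are its first two derivatives with respect to $\ln z$.

Consequently, on $e^{-N}\le s\le1$, the function $\Omega(s)$ and its first two derivatives agree with those of

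$$
\Omega_0(s)=2gQ(\theta)(hs)^{-\nu}
$$

up to relative errors $h^{-1+o(1)}$.

**Averaging.** Put $\tau=gt/h^\nu$. Then $t\Omega_0=2\tau Q(x)$, which has modulus at most $\tau h^{o(1)}$. This proves the claim about $\Psi$ for $\tau\le h^{-\eta}$. It also shows that $t|\Omega-\Omega_0|\le h^{-1/2+o(1)}$ for $\tau\le h^{1/2}$, which proves the first claim in that range.

For large $\tau$, note that $\Omega'$ is monotone and that $t|\Omega'|\ge\tau h^{-o(1)}$. One integration by parts (van der Corput's lemma) gives

$$
\left|\int_{e^{-N}}^1e^{-it\Omega(s)}\,\ell s^{\ell-1}\,ds\right|\le\frac{h^{o(1)}}\tau ,
$$

and the same bound holds for $\Omega_0$. The bound for $\Omega_0$ proves the claim about $\Psi$ for $\tau\ge h^\eta$. The two bounds together prove the first claim for $\tau\ge h^{1/2}$. ∎
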